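# Flexible M-curves with algebraically unrealizable complex orientations in all degrees beyond six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler-Le Touzé, Orevkov and Shustin proved that a certain pseudoholomorphic arrangement of an M-sextic and a line is algebraically unrealizable. For every $d\ge 7$ we construct a pseudoholomorphic M-curve of degree $d$ and a line whose arrangement, with its complex orientation, is algebraically unrealizable. For $d\equiv1\pmod 4$ the curve alone is unrealizable, and in infinitely many degrees it is an affine M-curve. We also answer a question of Orevkov on swapping parallel ovals.

## 1. Results

Put $g(d)=(d-1)(d-2)/2$. A nonsingular real pseudoholomorphic curve $A\subset\mathbb{CP}^2$ of degree $d$ is an *M-curve* if $\mathbb RA$ has $g(d)+1$ components. Then $\mathbb RA$ divides $A$ into two halves, which induce the two opposite *complex orientations* of $\mathbb RA$.

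An *M-pair* $(A,L)$ consists of an M-curve and a real line that are holomorphic for the same almost complex structure and meet in $d$ distinct real points. It is an *affine M-curve* if these points lie on one component of $\mathbb RA$.

We call a curve or a pair *unrealizable* if no homeomorphism of $\mathbb{RP}^2$ carries its real locus to that of a nonsingular algebraic curve or pair of the same degree while matching the complex orientations of the curves. In particular, no conjugation-equivariant homeomorphism of $\mathbb{CP}^2$ makes it algebraic.

**Previous results.** Exactly three pseudoholomorphic isotopy types of affine M-sextics are not algebraic [1, 2, 3]. One of them, $B_2(1,4,5)$, is the subject of [1, 2]. Orevkov later treated general arrangements of an M-sextic and a line [4], and of a quartic and three lines [6]. These results each concern one fixed degree.

For a dividing curve of odd degree $d=2k+1$ with $l$ ovals, let $\nu=\Lambda^{\rm p}_++\Lambda^{\rm n}_-+1$. This counts the positive even ovals, the negative odd ovals and the pseudoline. Orevkov [5, Theorem 1.1] proved that algebraic curves satisfy
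$$\nu\ge (l-k^2+2k)/2. \tag{1}$$
For M-curves this reads
$$\nu\ge h(d):=(d^2-1)/8 .$$
He constructed pseudoholomorphic curves of degrees $12p-3$ that violate (1) by one. They are far from maximal, having $32p^2-16p$ fewer components than an M-curve. I know of no earlier unrealizable M-pair of degree greater than six, and of no earlier unrealizable projective M-curve.

**Theorem 1.** *For every $d\ge7$ there is an unrealizable M-pair of degree $d$.*

**Theorem 2.**

(a) *For every $d\ge9$ with $d\equiv1\pmod4$ there is a pseudoholomorphic M-curve with $\nu=h(d)-1$. It is therefore unrealizable. If $d\equiv5$ or $9\pmod{12}$, it is an affine M-curve for a suitable line.*

(b) *For every $j\ge1$ there is a pseudoholomorphic affine M-curve of degree $d=3^{j+1}$ with $\nu=h(d)-j$.*

Orevkov asked whether every violation of (1) can be removed by swapping the orientations of *parallel* ovals, that is, ovals bounding an annulus free of other ovals [5, Question 1.7]. The answer is no.

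**Theorem 3.** *There is a dividing pseudoholomorphic curve of degree $9$ that violates* (1) *and has no parallel ovals.*

**Scope.** Together with [2], Theorem 1 gives unrealizable M-pairs in every degree $d\ge6$. The sextic prohibition of [2] holds even when orientations are forgotten. I do not prove that stronger property for $d\ge7$.

The obstruction used below is Orevkov's [5]. Doubling a curve goes back to Wiman, and its pseudoholomorphic use to Orevkov [5, 7]. The new ingredient is Lemma 6, a surgery that lets us violate the obstruction without losing any ovals.

## 2. The obstruction

Let $A=\{F=0\}$ have degree $d$, and let $L=\{\ell=0\}$. Put $\hat F=F$ if $d$ is odd and $\hat F=F\ell$ if $d$ is even.

Lift an oriented arc of $\mathbb RA$ to $S^2$. Call it *plus* if $\hat F>0$ on its left, and *minus* if $\hat F<0$ on its left. This does not depend on the lift, because the antipodal map reverses both the orientation of $S^2$ and the sign of $\hat F$.

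Along a branch, the sign changes exactly where the branch crosses another branch of $\{\hat F=0\}$. Up to a global interchange of plus and minus, signs are preserved by homeomorphisms of oriented arrangements. For odd $d$, the number $\nu$ is the number of components with the same sign as the pseudoline [5, §4].

**Proposition 4.** *Let $A$ be an algebraic M-curve of degree $d\ge4$, with either complex orientation and either sign of $F$.*

(a) *If $d$ is odd, at least $h(d)$ components are minus.*

(b) *For any real line $L$, at least $\binom{\lfloor d/2\rfloor}2$ components disjoint from $L$ are minus.*

This is a consequence of [5, Theorem 3.2]. We include a proof.

*Proof.* Let $g=g(d)$, and choose points $P_0,\dots,P_g$, one on each component. By Riemann–Roch there is a nonconstant real function $\varphi$ whose poles are simple and lie among the $P_i$.

A component containing a pole is mapped onto $\mathbb{RP}^1$. These components therefore account for all points of every real fibre. It follows that every $P_i$ is a pole and that $\varphi^{-1}(\mathbb{RP}^1)=\mathbb RA$. After changing its sign, $\varphi$ maps the chosen half of $A$ to the upper half-plane.

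Applying the residue theorem to $\varphi\omega$ gives positively directed tangent vectors $v_i$ at $P_i$ such that
$$\sum_i\omega(v_i)=0\quad\text{for every holomorphic 1-form }\omega .$$
Hence a nonzero real form cannot satisfy $\omega(v_i)\ge0$ for all $i$. Indeed, it would vanish at every $P_i$. It has an even number of zeros on each circle, so it would have at least $2g+2$ zeros.

For a real form $H$ of degree $d-3$, take $\omega=H\,dx/F_y$. The sign of $\omega(v)$ is that of $H$ times the sign of $F$ on the left of $v$.

For (a), take $H=G^2$. The forms $G$ of degree $(d-3)/2$ make up a space of dimension $h(d)$. If there were fewer than $h(d)$ minus components, some $G\ne0$ would vanish at the chosen points on all of them. This is a contradiction.

For (b), choose $P_i\in L$ on every component that meets $L$. Take $H=\ell G^2$ for even $d$ and $H=\ell^2G^2$ for odd $d$. Now $\deg G=\lfloor d/2\rfloor-2$, and the same argument applies. ∎

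## 3. Flexible operations

From now on, a *curve* of degree $d$ is the zero set of a smooth conjugation-equivariant section $F$ of $\mathcal O(d)$ with two properties:

- $|\bar\partial F|<|\partial F|$ at every zero, apart from finitely many singular points;
- $F$ is holomorphic near the singular points and near its zeros on $L$.

Such a curve is symplectic. If it is nonsingular and transverse to $L$, then it and $L$ are holomorphic for a common tame, conjugation-anti-invariant almost complex structure; see [5, after Definition 1.3].

Real nodes can be smoothed independently, by adding to $F$ a small constant times a cutoff function. Suppose that the normalized components are dividing and that all nodes have real branches. Then smoothing *coherently*, that is, compatibly with chosen complex orientations, gives a dividing curve with the inherited complex orientation [8, §3.7].

### Nodal M-curves

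A *nodal M-curve* $N$ has odd degree $r\ge3$ and exactly one singular point $o$, a node with real branches. Its real locus consists of $g(r)-1$ ovals and one immersed circle. That circle is made of a one-sided loop $\Gamma$ and a two-sided loop $\Lambda$, both based at $o$. The normalization of $N$ is maximal, hence dividing.

*Standard coordinates* at $o$ are real holomorphic coordinates $(t,w)$ such that $F=tw$ in a suitable trivialization and $\Gamma$ contains the negative $t$-axis and the positive $w$-axis. Either branch may serve as the $t$-axis. We orient $N$ so that both coordinates increase along the axes.

We will use the following observation.

$(\ast)$ *If a pseudoline meets $N$ only at $o$ and has even contact with the $t$-axis, then it lies locally in $w\ge0$.*

Otherwise it would not cross the one-sided loop $\Gamma$.

**Lemma 5 (parallel copies).**

(a) *Let $C$ be an M-curve of degree $m$, and let $O$ be a component, the pseudoline if $m$ is odd. Let $D$ be an effective divisor of degree $m^2$ on $O$, supported where the equation of $C$ is holomorphic. There is an arbitrarily close curve $C'$ that cuts out $D$ on $C$. The direction of displacement can be reversed independently along each real component.*

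(b) *Let $N$ be a nodal M-curve of degree $r$. Let $n\ge2$ be even, let $\alpha>0$, and suppose $e=r^2-n-1\ge0$. Choose $e$ distinct points of $\Gamma\setminus\{o\}$ near which the equation is holomorphic. There is a nearby M-curve $N'$ that meets $N$ transversally at these points and otherwise only at $o$. Near $o$ it is*
$$w=\frac{\varepsilon\alpha t^n}{\varepsilon-t},\qquad 0<\varepsilon\ll1 .$$
*The direction of displacement along each oval of $N$ is arbitrary.*

*Proof.* Consider a real line bundle on a dividing surface. Suppose a real section is given near the real circles, with only real zeros, whose total multiplicity equals the degree of the bundle. The obstructions to extending it without zeros over the two halves are integers. They are equal by symmetry and their sum is zero. So the section extends equivariantly with no further zeros.

(a) Since $\deg D\equiv m\pmod2$, there is such a section $\sigma$ of $\mathcal O(m)$ near $O$ with divisor $D$. On each other component choose a nonvanishing section of either sign. Extend $\sigma$ over $C$ and then over $\mathbb{CP}^2$, keeping it holomorphic near $D$ and near $C\cap L$. Add $\varepsilon\sigma$ to the equation of $C$.

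(b) Do the same on the normalization, prescribing $\sigma=\alpha t^n-w$ near $o$. This has total vanishing order $n+1$ on the two branches. Its signs agree at the two ends of $\Lambda$ and are opposite at the two ends of $\Gamma$. The real bundle $\mathcal O(r)$ is nonorientable along $\Gamma$, so this is compatible with the even number $e$ of zeros on $\Gamma$.

The equation $tw+\varepsilon\sigma=0$ gives the stated graph. It joins the negative $t$-axis to the positive $w$-axis. So it is a coherent smoothing of $o$, and $N'$ is an M-curve. ∎

When we use a curve together with its parallel copy, we orient them oppositely. An oval disjoint from its copy then has the same sign as the copy. Reversing $\sigma$ along that oval reverses both signs. **We always make all these pairs plus.**

### The surgery

Let $n\ge2$ be even. In real holomorphic coordinates at a point $o$, consider the two axes and two further branches
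$$S_i:\quad w=\phi_i(t)=\alpha_it^n+O(t^{n+1}),\qquad \alpha_1>\alpha_2>0 .$$
Assume that the $t$-axis, $S_1$ and $S_2$ belong to dividing components of our curve. Let the $t$-axis and $S_1$ be oriented by increasing $t$, and $S_2$ by decreasing $t$. There are two cases.

- **Case I.** The degree is odd, and the $w$-axis is also such a branch, oriented by increasing $w$.
- **Case II.** The degree is even, and the $w$-axis is $L$.

Normalize plus and minus by the local equation $tw(w-\phi_1)(w-\phi_2)$.

**Lemma 6.** *The curve can be made nonsingular near $o$ by a change in an arbitrarily small neighbourhood, compatible with the chosen halves. The new real locus there is as follows.*

*In Case I there are $3n$ ovals, exactly $n$ of them minus, and four arcs:*

| arc | ends joined | sign |
|---|---|---|
| $\gamma_1$ | left ends of the $t$-axis and of $S_2$ | minus |
| $\gamma_2$ | right ends of $S_1$ and $S_2$ | plus |
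| $\gamma_3$ | left end of $S_1$ and upper end of the $w$-axis | minus |
| $\gamma_4$ | lower end of the $w$-axis and right end of the $t$-axis | plus |

*In Case II there are $3n-2$ ovals disjoint from $L$, exactly $n-1$ of them minus, and three arcs. These are $\gamma_1$, $\gamma_2$, and an arc from the left end of $S_1$ to the right end of the $t$-axis that crosses $L$ three times.*

*Proof.* **The model.** Put
$$a(t)=\prod_{j=1}^n(t-j),\qquad b(t)=\prod_{j=1}^{2n}(t+j),\qquad p=w^2-2a(t)w+\lambda b(t),$$
with $\lambda>0$ small. The discriminant $a^2-\lambda b$ has two simple real roots near each of $1,\dots,n$, and no other roots. Call the $n$ short intervals between these pairs of roots *gaps*.

On the complement of the gaps in $\mathbb C$, let $s=\sqrt{a^2-\lambda b}$ be the branch that is positive for large positive $t$. The smooth curve $p=0$ has the two sheets $\psi_1=a+s$ and $\psi_2=a-s$.

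Crossing a gap interchanges the sheets. Hence sheet 1 over the upper half-plane and sheet 2 over the lower half-plane together form a half of this curve. Its boundary runs to the right on sheet 1 and to the left on sheet 2. This matches the orientations of $S_1$ and $S_2$.

**Gluing.** As $t\to\infty$, the ratios $\psi_i/t^n$ tend to $1\pm\sqrt{1-\lambda}$. Fix a large $R$, and then a small $\delta$. Over $|t|\le R\delta$, replace $S_1\cup S_2$ by the curve $p(t/\delta,w/\delta^n)=0$. Over $R\delta\le|t|\le2R\delta$, interpolate between $\delta^n\psi_i(t/\delta)$ and $\phi_i(t)$ with a radial cutoff.

After division by $t^n$, both pairs of functions take values in the convex set
$$\{(u_1,u_2):\operatorname{Re}u_1>\operatorname{Re}u_2>0\}.$$
So the interpolated graphs meet neither each other nor the axes. Their slopes are $O(\delta^{n-1})$, so they are symplectic. In the defining section we replace $(w-\phi_1)(w-\phi_2)$ by the new monic quadratic in $w$, cutting off the change where it has no zeros.

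**The real locus.** The real locus of $p$ consists of an arc $U_-$ to the left of the gaps, $n-1$ ovals between the gaps, and an arc $U_+$ to their right.

For real $t$ outside the gaps, $s$ and $\psi_1$ both have the sign of $a$. Just above sheet 1, the sign of $twp$ is that of $t\psi_1s$, which is the sign of $t$. Thus the $n-1$ ovals and $\gamma_2=U_+$ are plus, while $U_-$ begins as a minus arc.

Since $a>0$ for $t\le0$, the arc $U_-$ first crosses the positive $w$-axis twice, at the upper point and then at the lower one. It then crosses the $t$-axis at $-1,-2,\dots,-2n$. The model has no other intersection with the axes, real or complex. The oriented path along the negative $t$-axis and then up the $w$-axis passes through the same $2n+2$ points in the opposite order.

In Case I, smooth these nodes and the origin coherently. Consecutive points produce $2n+1$ ovals. Their signs alternate, beginning and ending with plus, so $n$ of them are minus. What remains is $\gamma_1,\gamma_3,\gamma_4$.

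In Case II, smooth only the $2n$ nodes on the $t$-axis. This produces $2n-1$ ovals with alternating signs, again beginning and ending with plus, together with the stated arcs. ∎

## 4. Auxiliary algebraic curves

**Lemma 7.** *The following real algebraic configurations exist.*

(a) *For $m\ge3$: a smooth conic $Q$, a line $L$ meeting it at two real points $o,o'$, and an M-curve $C$ of degree $m$ with $C\cap Q=\{o\}$. The component of $\mathbb RC$ through $o$ meets $L$ in $m$ distinct points.*

(b) *For odd $m\ge3$: a nodal M-curve $N$ of degree $m$, a line $X$ meeting $N$ only at its node $o$, and a line $L$ meeting $\Gamma\setminus\{o\}$ in $m$ distinct points.*

(c) *For odd $m\ge3$: a nodal M-cubic $B$, an M-curve $C$ of degree $m$ meeting $B$ only at its node, and a line $L$ meeting $B\cup C$ in $m+3$ distinct real points. The contact orders of $C$ with the two branches are $3m-1$ and $1$. If $m\not\equiv5\pmod6$, all the points on $L$ lie on $\Gamma$ or on the pseudoline of $C$.*

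*Proof.* We use the classical step of Harnack and Hilbert, writing the same letter for a curve and its equation. The base curve $R$ is a line, a conic or a nodal M-cubic.

Say that an M-curve $K$ *oscillates* along an arc $I\subset\mathbb RR$ if $K\cap R$ consists of $\deg K\deg R$ distinct real points, lying in the same order on $I$ and on an arc $I'\subset\mathbb RK$, and both arcs avoid $L$.

Let $\Theta$ be a form of degree $\deg R+\deg K$ with no zero on $I$. Orient $I$ and $I'$ oppositely. In the affine chart complementary to $L$, the sign of $R$ on the left of $I$ is constant, and so is the sign of $K$ on the left of $I'$. Hence, for one sign of a small $\varepsilon$, the curve
$$RK+\varepsilon\Theta=0$$
smooths all these intersections coherently.

Consecutive points produce ovals. The two remaining arcs join into one *long* component, which inherits their intersections with $L$. Counting components shows that the result is an M-curve. In the cubic case this requires the smoothing at the node to detach $\Lambda$ from $\Gamma$.

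The new curve meets $R$ exactly where $\Theta$ does. If $\Theta$ has only simple zeros on $R$, all on a second arc disjoint from $I$ and $L$, then the long component oscillates along that arc. In the cubic case both arcs are taken in $\Gamma$. So the step can be repeated. We allow $K=1$ as a starting point.

**(a)** Take $R=Q$ and two disjoint arcs avoiding $L$. Start with $K=1$ or with a chord of one arc, according to the parity of $m$. For $\Theta$ use products of chords of the two arcs in turn. At the last step use the $m$-th power of the tangent at $o$.

**(b)** With $R=X$, construct in the same way a curve $K$ of degree $m-1$ whose oscillating component meets $L$ in $m-1$ points. Let $o$ be the first point of $K\cap X$ along $I$, and let $Y\ne X$ be a line through $o$. Put $N=XK+\varepsilon Y^m$.

The node at $o$ persists. The form $Y^m$ has constant sign at the other nodes, so we can smooth them as above. The long loop meets $L$ in $m$ points and is therefore one-sided. Finally, $N|_X=\varepsilon Y^m$ vanishes only at $o$.

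**(c)** Take
$$B:\ xyz=x^3-y^3,\qquad (x:y:z)=(u:u^2:1-u^3).$$
The node $o$ corresponds to $u=0,\infty$. The loop $\Gamma$ is $u>0$, and $\Lambda$ is $u<0$. By a dimension count, forms of degree $j$ restrict to exactly the polynomials $\sum_{i=0}^{3j}p_iu^i$ with $p_{3j}=(-1)^jp_0$.

For odd $m$, put $n=3m-1$. Choose forms $\Theta_m$ and $\Theta_m^*$ of degree $m$ that restrict to $u^n$ and $u$. Each vanishes on $B$ only at $o$, with orders $n$ and $1$ on the two branches.

We need to know how these forms smooth the node of $BK$ when $K(o)\ne0$. In suitable local coordinates the perturbed equation is
$$tw+\varepsilon\bigl(wE(t,w)+t^nD(t)\bigr),\qquad E(0,0)D(0)\ne0 .$$
Its critical value near $o$ is $\varepsilon^{n+1}E(0,0)^nD(0)(1+O(\varepsilon))$. Since $n$ is even, the node is smoothed as if we had added a constant with the sign of $\varepsilon D(0)$.

In the chart $z=1$, our two forms restrict to $u^n/(1-u^3)^m$ and $u/(1-u^3)^m$. The first is positive near $u=0$ and the second is negative near $u=\infty$. Thus, for a given $\varepsilon$, exactly one of them detaches $\Lambda$. On the other hand, their ratio is positive on $\Gamma\setminus\{o\}$.

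*Starting curves.* For $m=1$ take the line $\Theta_1$. For $m=3$ take $B+\varepsilon\Theta_3$, with the sign that detaches $\Lambda$. In these two cases let $L$ be the line through $u=1/6,\,2,\,3$.

For $m=5$, consider the ellipse
$$z^2+6xz-6yz+21x^2+22xy+21y^2=0 .$$
Its equation restricts to $(u+1)^6$, and it lies inside $\Lambda$. Perturb it to a conic $K$ crossing $\Lambda$ at six points near $u=-1$. There are six digons between $K$ and $\Lambda$, and one of them has an extra corner at $o$.

Since $\Theta_5>0$ on $\Lambda\setminus\{o\}$, one sign of $\varepsilon$ shrinks all six digons in $BK+\varepsilon\Theta_5$. By the calculation above, this includes the corner at $o$. The result is an M-quintic. In this case let $L$ be a generic line through the interior of $K$.

*From $m$ to $m+6$.* By the symmetry $u\mapsto1/u$, assume that $C|_B=u^n$. Perturb $C$ so that its restriction becomes
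$$(1-\kappa u)\prod_{i=1}^n(u-i\delta),\qquad \kappa=n!\,\delta^n,\quad 0<\delta\ll1 .$$
Near $o$ the perturbed curve is a graph over the tangent branch. So it oscillates along a short arc of $\Gamma$ through the corner $o$.

Apply the step with $\Theta$ a product of $m+3$ lines, each meeting $\Gamma$ three times near $u=1$. The small triangle with vertex $o$ shrinks, so $\Lambda$ is detached. We obtain an M-curve of degree $m+3$ oscillating near $u=1$.

Apply the step again with $\Theta_{m+6}$ or $\Theta^*_{m+6}$. Both require the same sign of $\varepsilon$, and we use the one that detaches $\Lambda$. The assertions about $L$ are inherited at each step. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1. Degrees $d\equiv1\pmod4$

**Proposition 8.** *Let $N$ be a nodal M-curve of degree $r$, and let $N^{\rm sm}$ be its coherent smoothing. Let $C$ be an M-curve of odd degree $m\ge r$ whose equation is holomorphic near the node $o$. Suppose that $C$ meets $N$ only at $o$, with contact orders $rm-1$ and $1$. Then there is an M-curve $A$ of degree $d=r+2m$ with*
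$$\nu(A)-h(d)=\nu(N^{\rm sm})-h(r)-1 .$$
*If $L$ meets $N\cup C$ in $r+m$ distinct real points, then $(A,L)$ is an M-pair. If these points all lie on $\Gamma$ or on the pseudoline of $C$, it is an affine M-curve.*

*Proof.* Put $n=rm-1$, which is even, and $e=m^2-n$, which is odd and positive.

The pseudoline $O$ of $C$ must meet $\Gamma$, so it passes through $o$. By $(\ast)$, in standard coordinates it is $w=\alpha_1t^n+\cdots$ with $\alpha_1>0$. Orient it by increasing $t$.

Choose consecutive points $x_1,\dots,x_e$ of $O$ close to $o$, on the side $t>0$. By Lemma 5(a), take a copy $C'$ cutting out $no+x_1+\dots+x_e$. Displace it so that its leading coefficient satisfies $0<\alpha_2<\alpha_1$. It meets $N$ only at $o$.

Apply Lemma 6, Case I, with $S_1=C$ and $S_2=C'$, and smooth the $x_i$ coherently. The real locus of the resulting curve $A$ is as follows.

| components | number | minus |
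|---|---|---|
| ovals from the surgery | $3n$ | $n$ |
| $\gamma_2$ closed at $x_1$ | $1$ | $0$ |
| ovals between consecutive $x_i$ | $e-1$ | $(e-1)/2$ |
| $\Lambda$ closed by $\gamma_4$ | $1$ | $0$ |
| ovals of $C$ and their copies | $2g(m)$ | $0$ |
| ovals of $N$ | $g(r)-1$ | $\nu(N^{\rm sm})-1$ |
| the pseudoline | $1$ | $1$ |

The pseudoline runs from $x_e$ along $O$, then through $\gamma_3$, $\Gamma$ and $\gamma_1$, and returns along the copy of $O$. The signs in the third row alternate. The ovals of $N$ keep their signs, because the product of the equations of $C$ and $C'$ is positive along them.

The total number of components is
$$2rm+m^2-1+2g(m)+g(r)=g(d)+1 .$$
The number of minus components is
$$\nu(A)=\frac{rm+m^2}{2}+\nu(N^{\rm sm})-1 .$$
Since $h(d)-h(r)=(rm+m^2)/2$, the formula follows. The assertions about $L$ follow from the construction and the description of the pseudoline. ∎

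*Proof of Theorem 2.* (a) Apply Proposition 8 to the curves of Lemma 7(c). Here $r=3$ and $\nu(B^{\rm sm})=1=h(3)$. We obtain $\nu=h(d)-1$ in degree $d=2m+3$ for every odd $m\ge3$. The result is always an M-pair. It is an affine M-curve when $m\equiv1,3\pmod6$, that is, when $d\equiv5,9\pmod{12}$. Proposition 4(a) shows that it is unrealizable.

(b) The case $j=1$ is part (a). Suppose that Proposition 8 has produced an affine M-curve of degree $r$ with $\nu=h(r)-j$. In its surgery, leave the node $(-2n,0)$ of the model unsmoothed. This node joins the pseudoline to an oval. So we get a nodal M-curve $N$ with $N\cap L\subset\Gamma$.

Lemma 5(b), with contact order $r^2-1$ and $e=0$, gives an M-curve $C$ of degree $r$ that satisfies all the hypotheses of Proposition 8. That proposition then yields an affine M-curve of degree $3r$ with $\nu=h(3r)-j-1$. ∎

### 5.2. Even degrees $d=2m+2\ge8$

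Take $Q,L,C$ from Lemma 7(a), and let $O$ be the component of $\mathbb RC$ through $o$. Put $n=2m$ and $e=m^2-2m$, so that $e\ge m$.

Choose coordinates at $o$ in which $Q=\{w=0\}$, $L=\{t=0\}$, and $C$ lies in $w\ge0$. Orient $Q$ and $C$ by increasing $t$.

Starting from $o$, choose points $x_1,\dots,x_e$ in order along $O\setminus L$. Place them so that exactly one point of $L$ lies between $x_i$ and $x_{i+1}$ for $1\le i\le m-1$. Take a copy $C'$ cutting out $no+\sum x_i$, with $0<\alpha_2<\alpha_1$.

Apply Lemma 6, Case II, to $Q\cup C\cup C'$ and smooth the $x_i$ coherently.

| components | number | minus and disjoint from $L$ |
|---|---|---|
| ovals from the surgery | $3n-2$ | $n-1$ |
| $\gamma_2$ closed at $x_1$ | $1$ | $0$ |
| ovals between $x_1$ and $x_m$ | $m-1$ | $0$ |
| ovals between $x_m$ and $x_e$ | $e-m$ | $(e-m)/2$ |
| other ovals of $C$ and their copies | $2g(m)$ | $0$ |
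| remaining arcs of $Q$, of $O$ and of its copy | $1$ | $0$ |

The components in the third and last rows meet $L$. In the fourth row the signs alternate, and $e-m=m(m-3)$ is even.

The total is $2m^2+m+1=g(d)+1$. The curve meets $L$ in $3+1+2(m-1)=d$ real points. The last column sums to
$$2m-1+\frac{m(m-3)}2=\binom{m+1}2-1 .$$
By Proposition 4(b), this M-pair is unrealizable.

### 5.3. Degrees $d=2m+1\ge7$ with $m$ odd

Take $N,X,L$ from Lemma 7(b). Put $n=m-1$ and $e=m^2-m$, so that $e\ge2m$. By $(\ast)$, in standard coordinates $X$ is $w=\alpha_1t^n+\cdots$ with $\alpha_1>0$.

Starting from the negative $t$-axis, cut $\Gamma$ by points $x_1,\dots,x_e$ into arcs $I_0,\dots,I_e$. Choose the points so that each of $I_0,I_2,\dots,I_{2m-2}$ contains one point of $L$ in its interior.

Take $N'$ from Lemma 5(b) with $0<\alpha<\alpha_1$. Substituting the equation of $X$ shows that $X\cap N'$ consists of $o$, with multiplicity $n$, and one transverse real point $x_0$ at
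$$t=\varepsilon(1-\alpha/\alpha_1)+O(\varepsilon^2)\in(0,\varepsilon).$$

Orient $X$ by increasing $t$, and orient $N'$ oppositely to $N$. Apply Lemma 6, Case I, with $S_1=X$ and $S_2=N'$, in a neighbourhood that excludes $x_0$. Smooth $x_0,\dots,x_e$ coherently.

| components | number | minus and disjoint from $L$ |
|---|---|---|
| ovals from the surgery | $3n$ | $n$ |
| $\gamma_2$ closed at $x_0$ | $1$ | $0$ |
| ovals along $I_0,\dots,I_{e-1}$ | $e$ | $e/2-m$ |
| $\Lambda$ closed by $\gamma_4$, and its copy | $2$ | $0$ |
| ovals of $N$ and their copies | $2g(m)-2$ | $0$ |
| the pseudoline | $1$ | $0$ |

The oval along $I_0$ contains $\gamma_1$. So in the third row the ovals with even index are minus, and $L$ meets $m$ of them. The two ovals in the fourth row run side by side in opposite directions, so both are plus. The pseudoline consists of $\gamma_3$, the arc $I_e$ and its copy, and the remainder of $X$. It is minus and meets $L$ once.

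The total is $2m^2-m+1=g(d)+1$, and the curve meets $L$ in $2m+1$ real points. The last column sums to $\binom m2-1$. By Proposition 4(b), this M-pair is unrealizable.

Sections 5.1–5.3 cover every $d\ge7$. This proves Theorem 1. ∎

## 6. Proof of Theorem 3

Let $(A,L)$ be the pair of §5.3 with $m=3$, and let $J$ be its pseudoline.

Near $o$, the interior of $\Lambda$ is the quadrant $t>0$, $w<0$. The oval coming from $\Lambda$ therefore contains exactly two ovals, lying side by side. One is the copy of $\Lambda$, and the other is the oval of the model $p=0$ between its two gaps. All other ovals bound empty discs by construction.

So $A$ has real scheme $J\sqcup12\sqcup1\langle2\rangle$. Its minus components are $J$ and five outer empty ovals. The line $L$ crosses three of these ovals twice each, and crosses $J$ once.

Rotate $L$ slightly about a point $q\in\mathbb RL\setminus A$ close to $J\cap L$, obtaining a line $L'$. Orient $L$ and $L'$ oppositely. The curve $A\cup L\cup L'$ has degree $9$ and only real nodes.

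Outside the thin strip between the lines, the arcs of $A$ keep their signs. Adjacent arcs of $L$ and $L'$ have equal signs, which change at $q$ and at each crossing with $A$. Reversing both lines if necessary, we make their arcs inside the three crossed ovals plus.

Smooth all nodes coherently. The plus arcs along the strip form three empty quadrilaterals and one empty triangle with vertex $q$. The minus arcs of $J$, of the two lines and of the three crossed ovals form a single component. It runs along $L$ from $J$ to $q$, passing around one side of each oval. It then returns along $L'$ around the other sides, and closes up along $J$.

The resulting dividing curve has real scheme $J\sqcup13\sqcup1\langle2\rangle$, so it has no parallel ovals. It has $l=16$ ovals. Its minus components are the pseudoline and two ovals, so $\nu=3$. But for $k=4$, inequality (1) requires $\nu\ge4$. ∎
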